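\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\kl}[2]{d_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\td}{\tau_{\mathrm{d}}}
\newcommand{\tc}{\tau_{\mathrm{c}}}
\newcommand{\mbcs}{\texttt{MBCS-Detector}\xspace}

\title{Sharp thresholds for sequential change detection\\ via multiscale backward confidence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

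\begin{abstract}
We study sequential changepoint detection (SCD) when the pre-change distribution $P_0$ and the post-change distribution $P_1$ are both unknown. Shekhar and Ramdas reduced this task to the construction of confidence sequences (CSs), and bounded the delay conditionally on a coverage event. We give a multiscale reduction that needs no such event, and use it to find the optimal expected delay over the whole range of changepoints $T$. For an average run length of $1/\alpha$ and $I=\kl{P_1}{P_0}$, there is a sharp threshold at $T=\log(1/\alpha)/I$. Below it the delay is polynomial in $1/\alpha$. Above it the delay is $\min\{\log T,\log(1/\alpha)\}/I$ to first order, and one detector attains this for every pair with $0<I<\infty$. If false alarms must also be rare at every fixed horizon, or at every stopping time, then the threshold is set by the R\'enyi divergence of order $1/2$, or by the Chernoff information. We find the exact polynomial exponents in all three cases.
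\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mc P$ be a class of distributions on a standard Borel space $\mc X$. We observe independent $X_1,X_2,\dots$, where $X_t\sim P_0$ for $t\le T$ and $X_t\sim P_1$ for $t>T$. The changepoint $T\ge1$ and the distributions $P_0,P_1\in\mc P$ are unknown. We write $\PP_T$ for this law, and $\PP_R$ for the law of an i.i.d.\ stream from $R\in\mc P$. A detector is a stopping time $\tau\ge1$ for the filtration $\mc F_n=\sigma(X_1,U_1,\dots,X_n,U_n)$. Here the $U_t$ are independent uniform variables on $[0,1]$, which allow randomization.

The classical requirement on false alarms is that the \emph{average run length} (ARL), $\EE_R[\tau]$, be at least $1/\alpha$ for all $R\in\mc P$. Subject to this, we want a small \emph{detection delay},
\[
D_T(\tau)\coloneqq\EE_T[\tau-T\mid\tau>T]\ \ge\ \EE_T[(\tau-T)^+],
\]
with $D_T(\tau)=0$ if $\PP_T(\tau>T)=0$. Throughout, $\alpha\le1/4$, and
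\[
L\coloneqq\log(1/\alpha),\qquad I\coloneqq\kl{P_1}{P_0}.
\]

When $P_0$ and $P_1$ are known, the best worst-case delay is $(1+o(1))L/I$ \citep{lorden,lai}. When they are unknown, the detector must learn $P_0$ from the first $T$ observations, so the answer depends on $T$. Recent work attains $L/I$ for changes that come late enough for this learning to be free at first order. We ask how long the past has to be, and what the best delay is for each length of the past. We find that $(1+\varepsilon)L/I$ pre-change observations suffice, for every class $\mc P$, and that $(1-\varepsilon)L/I$ in general do not.

\begin{remark}
The threshold is caused by a rare event. With probability about $e^{-TI}$, the pre-change sample looks like a sample from $P_1$, and the detector must then wait for about $1/\alpha$ steps. A bound that holds with high probability, or conditionally on a coverage event, discards this contribution to the expected delay.
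\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $\theta:\mc P\to\Theta$ be a parameter, possibly the distribution itself, and put $\theta_0=\theta(P_0)$ and $\theta_1=\theta(P_1)$. We use confidence sequences at all levels at once, which is easiest to express through $p$-values.

\begin{definition}[\texttt{Confidence sequences}]\label{def:cs}
A CS is given by statistics $p_t(\vartheta)=p(\vartheta;X_1,\dots,X_t)\in[0,1]$, for $\vartheta\in\Theta$, that are nonincreasing in $t$ and satisfy
\[
\PP_R\big(\exists t:\ p_t(\theta(R))\le\delta\big)\le\delta\qquad\text{for all }R\in\mc P,\ \delta\in(0,1).
\]
Its level-$(1-\delta)$ sets are $C_t(\delta)=\{\vartheta:p_t(\vartheta)>\delta\}$.
\end{definition}

\begin{remark}
A family of CSs in the usual sense, nested in $t$ and in $\delta$, yields such statistics. Let $p_t(\vartheta)$ be the infimum of those $\delta$ at which $\vartheta$ is excluded at time $t$, or $1$ if there are none.
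\end{remark}

\begin{definition}[\texttt{CS width}]
Let $d$ be a metric on $\Theta$. The CS has width $w$ if, whenever $\vartheta\in C_t(\delta)$, every point of $C_t(\delta)$ is within distance $w(t,\vartheta,\delta)$ of $\vartheta$.
\end{definition}

A large ARL can hide frequent early alarms \citep{mei}, so we consider three nested requirements.

\begin{definition}[\texttt{False alarm classes}]\label{def:classes}
The classes $\mc T_1\supset\mc T_2\supset\mc T_3$ consist of the detectors that satisfy, for all $R\in\mc P$ and $n\ge0$,
\begin{align*}
\mc T_1:&\quad \PP_R(\tau>n)\ge\tfrac12e^{-\alpha n/2};\\
\mc T_2:&\quad \PP_R(\tau>n)\ge e^{-\alpha n/2};\\
\mc T_3:&\quad \tau\in\mc T_2,\ \text{ and }\ \PP_R(\tau\le\sigma)\le\alpha\,\EE_R[\sigma]\ \text{ for all bounded stopping times }\sigma\ge1 .
\end{align*}
\end{definition}

Summing over $n$ shows that every $\tau\in\mc T_1$ has ARL at least $1/\alpha$. Every $\tau\in\mc T_2$ satisfies $\PP_R(\tau\le n)\le\alpha n$. The last condition is the \emph{optional-horizon inequality} of \citet{ramdas26}, who showed that it characterizes the rules obtained by thresholding the e-detectors of \citet{shin}.

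\medskip
\noindent\textbf{Related Work.}
\citet{sr23} introduced backward CSs, and proposed stopping when a forward and a backward CS become disjoint. Their main theorem gives an ARL of at least $1/(2\alpha)-3/2$, and
\begin{equation}\label{eq:source}
\EE_T[(\tau-T)^+\mid\mc E]\le\frac{3u_0}{1-\alpha},\qquad u_0=\min\{u:\ w(T,\theta_0,\alpha)+w(u,\theta_1,\alpha)<d(\theta_0,\theta_1)\},
\end{equation}
where $\mc E$ is the event that the forward CS covers $\theta_0$ before the change. \citet{sr24} raised the ARL bound to $1/\alpha$ and allowed dependent data, with a delay bound of the same form.

The closest results are two recent ones. \citet{saha} aggregate point-null e-processes and minimize over the candidate null. Under local growth conditions they obtain the first-order optimal delay for late changes. Their bounds on $D_T$ for sub-Gaussian and bounded data, for example, assume $T/L\to\infty$ and $\log T=o(L)$. \citet{br} use conformal martingales, and treat every pair with $0<I<\infty$ in a late-changepoint regime. They attain the delay $L/I$ under ARL control, and $(\log T)/I$ when the probability of any false alarm is controlled. Thus the constant $1/I$ for late changes is known. To our knowledge, the thresholds below, the optimal delays when $T$ is of order $L$, and the bound on the expected delay that is uniform over all larger $T$ are new.

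Several of our tools are borrowed. Sparse families of windows with scale-dependent levels come from multiscale testing \citep{ds,rw}, and \citet{moen} uses geometric grids for online detection. Summable weights over time appear in \citet{saha} and \citet{br}, and an independent exponential clock appears in \citet{ramdas26}. We combine $p$-values by Fisher's method, and our run-length proof follows the induction behind the local lemma \citep{el}. Our use of weak compactness is in the spirit of \citet{rr}. The lower bounds adapt the change of measure of \citet{lai}. The information quantities in our answers are familiar from fixed-sample testing \citep{chernoff,hoeffding,gutman}.

\medskip
\noindent\textbf{Our Contributions.}
Section~\ref{sec:warmup} shows, as a warmup, that the ARL constraint alone forces a delay of order $e^{-TI}/\alpha$. Section~\ref{sec:main} introduces our detector. Theorem~\ref{thm:general} is a nonasymptotic counterpart of \eqref{eq:source} for an arbitrary CS, without the event $\mc E$ and with a leading factor that tends to $1$. Theorem~\ref{thm:sharp}, our main result, gives upper and lower bounds on the delay in each class $\mc T_i$, for every growth rate of $T$. Section~\ref{sec:inst} works out examples.

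\section{Warmup: the cost of a short past}\label{sec:warmup}

A detector that has to handle changes from two opposite directions cannot be fast for both unless $T$ is large.

\begin{proposition}\label{prop:warmup}
Let $P_1,P_+,P_-\in\mc P$ satisfy $dP_\pm/dP_1=\exp(\lambda_\pm g-I)$, where $\lambda_-<0<\lambda_+$ and $g$ has mean zero under $P_1$. Thus $\kl{P_1}{P_\pm}=I$. If $\EE_{P_1}[\tau]\ge1/\alpha$, then for every $T$,
\[
\max_{P_0\in\{P_+,P_-\}}D_T(\tau)\ \ge\ \frac{e^{-TI}}{2\alpha}-T .
\]
\end{proposition}

The proof is in Appendix~\ref{app:warmup}.

\begin{remark}
The hypothesis holds for $P_1=N(0,1)$ and $P_\pm=N(\pm\Delta,1)$, with $I=\Delta^2/2$. If $\mc P$ contains all distributions, it can be met for every $I>0$ and every $P_1$ other than a point mass, by taking $g$ to be a centered indicator. For $T\le(1-\varepsilon)L/I$, the bound is at least $\alpha^{-\varepsilon}/2-T$.
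\end{remark}

\section{Change detection via multiscale backward CSs}\label{sec:main}

We modify the scheme of \citet{sr23} in three ways. We build backward CSs only on a sparse family of windows, so that long windows can use larger error levels. We multiply the forward and backward $p$-values, so that evidence from the two sides adds up. Finally, we add a slow random clock, which limits the delay when the past is misleading.

\begin{definition}[\texttt{Windows}]
Let $b_j=2^{j-1}$. A window is a triple $W=(j,s,n)$, where $j\ge1$ satisfies $jb_j\le1/\alpha$, and $s,n$ are positive multiples of $b_j$ with $s<n\le s+jb_j$. It has scale $j$ and ends at $n$. Its backward $p$-value is $q_W(\vartheta)=p(\vartheta;X_n,X_{n-1},\dots,X_{s+1})$.
\end{definition}

\begin{definition}[\mbcs]\label{def:detector}
For $i=1,2,3$, let $(\beta,\kappa)$ be $(\frac12,0)$, $(0,0)$, $(0,4)$ respectively. Set
\begin{gather*}
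a_n=\frac\alpha4+\frac{\beta}{(n+3)\log^2(n+3)},\qquad y_W=\frac{b_ja_n}{j^2(j+1)},\qquad\Gamma(y)=\frac{y}{6\log(e^2/y)},\\
\widetilde p_s(\vartheta)=\min\big\{1,\ s^\kappa e^{\beta+\alpha s/4}p_s(\vartheta)\big\}.
\end{gather*}
Let $\td$ be the first $n$ at which some window $W=(j,s,n)$ satisfies
\begin{equation}\label{eq:rule}
\sup_{\vartheta\in\Theta}\ \widetilde p_s(\vartheta)\,q_W(\vartheta)\le\Gamma(y_W).
\end{equation}
Let $\tc=\min\{n:U_n>e^{-\alpha/4}\}$. The detector is $\tau^{(i)}=\min\{\td,\tc\}$.
\end{definition}

We assume that the supremum in \eqref{eq:rule} is measurable. For an integer $1\le u\le1/(4\alpha)$, let $j_u$ be the least $j$ with $jb_j\ge u$, so that $j_u\ge1+\frac12\log_2u$. Put
\[
\eta(u)=\Gamma\Big(\frac{u\,a_{T+3u}}{2j_u^4}\Big),\qquad\delta_u=\Gamma\Big(\frac{\alpha u}{8j_u^4}\Big)\le\eta(u),\qquad G(u)=2(T+u)^\kappa e^{\alpha T/4}.
\]

\begin{theorem}\label{thm:general}
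For any CS and $i\in\{1,2,3\}$, the following hold.

\noindent\textbf{(i)} $\tau^{(i)}\in\mc T_i$. In particular, its ARL is at least $1/\alpha$.

\noindent\textbf{(ii)} For every $T$ we have $D_T(\tau^{(i)})\le5/\alpha$. If $u\le1/(4\alpha)$ and $0<\delta\le\eta(u)$ satisfy
\begin{equation}\label{eq:width}
w\big(T,\theta_0,\delta/G(u)\big)+w(u,\theta_1,\delta)<d(\theta_0,\theta_1),
\end{equation}
then $D_T(\tau^{(i)})\le(1+8/j_u)u+10\delta/\alpha$. In particular, if \eqref{eq:width} holds with $\delta=\delta_u$, then
\[
D_T(\tau^{(i)})\le(1+9/j_u)\,u .
\]
\end{theorem}

The proof is in Appendix~\ref{app:general}.

\begin{remark}
Compared with \eqref{eq:source}, the event $\mc E$ is gone and the leading factor tends to $1$ as $u\to\infty$. The level $\delta_u$ equals $\alpha u$ up to logarithmic factors. It is much larger than $\alpha$ for small changes, and is never smaller than $\alpha$ by more than a factor $O(L)$. The factor $e^{\alpha T/4}$ in $G(u)$ pays for conditioning on $\{\tau>T\}$, which is a rare event when $T\gg1/\alpha$.
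\end{remark}

\begin{remark}[\texttt{Cost}]
At most $\sum_jjn/b_j\le4n$ windows end by time $n$, and their total length is $O(n\log^3n)$. A new backward CS in every round requires total length of order $n^2$. \citet{sr23} asked whether fewer backward updates could suffice.
\end{remark}

To obtain sharp constants, we use a CS for the distribution itself. View $\mc X$ as a Borel subset of a compact metric space $\bar{\mc X}$, as is always possible. Let $\Theta$ be the weak closure of $\mc P$ among the distributions on $\bar{\mc X}$. It is compact. We write $Rh=\int h\,dR$.

\begin{definition}[\texttt{Universal CS}]\label{def:universal}
Let $h_1=0,h_2,h_3,\dots$ be dense in $C(\bar{\mc X})$. For $R\in\Theta$, set
\[
M_t(R)=\sum_{\ell\ge1}2^{-\ell}\prod_{s=1}^t\frac{e^{h_\ell(X_s)}}{Re^{h_\ell}},\qquad p_t(R)=\min_{0\le s\le t}\frac1{M_s(R)} .
\]
\end{definition}

Under $\PP_R$, the process $M_t(R)$ is a nonnegative martingale starting at $1$, so this is a CS by Ville's inequality. Also, $p_t$ is jointly upper semicontinuous in $R$ and the data, so the supremum in \eqref{eq:rule} is measurable.

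Let $f_0,f_1$ be the densities of $P_0,P_1$ with respect to $P_0+P_1$, and let $\psi(r)=-\log\int f_1^rf_0^{1-r}\,d(P_0+P_1)$ for $0<r<1$. Define
\begin{align*}
E_1&=I,&\rho_1(c)&=1-cE_1,\\
E_2&=2\psi(1/2),&\rho_2(c)&=1-cE_2,\\
E_3&=\sup_{0<r<1}\psi(r),&\rho_3(c)&=\inf_{0<r<1}\frac{1-c\,\psi(r)}{1-r}.
\end{align*}
Here $E_2$ is the R\'enyi divergence of order $1/2$, and $E_3$ is the Chernoff information. Since $\psi$ is concave and nonnegative, $E_3\le E_2$. Jensen's inequality gives $\psi(r)\le(1-r)I$ and $E_2\le\min\{I,\kl{P_0}{P_1}\}$. When $0<I<\infty$, it follows that $\rho_i(c)$ has the same sign as $1-cE_i$. Finally, for a class $\mc Q$ containing $P_0$ and $P_1$, let
\[
\nu_{\mc Q}(c)=\sup\Big\{x>0:\ \inf_{R\in\mc Q}\big[c\,\kl{P_0}{R}+x\,\kl{P_1}{R}\big]<1\Big\}\quad(0<c<\infty),\qquad\nu_{\mc Q}(\infty)=\frac1I.
\]

\begin{theorem}\label{thm:sharp}
Let $\mc P$ be any class, and fix $P_0,P_1\in\mc P$ with $0<I<\infty$. Let $\alpha\to0$, and let $T=T_\alpha$ satisfy $T/L\to c\in[0,\infty]$. Fix $i\in\{1,2,3\}$. Let $\tau^{(i)}$ use the universal CS, and let $\tau=\tau_\alpha$ be any detector in $\mc T_i$.

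\noindent\textbf{(i) Below the threshold.} If $c\le1/E_i$, then
\[
D_T(\tau^{(i)})=\alpha^{-\rho_i(c)+o(1)}\qquad\text{and}\qquad D_T(\tau)\ge\alpha^{-\rho_i(c)+o(1)} .
\]

\noindent\textbf{(ii) Above the threshold.} If $c>1/E_i$, then
\[
D_T(\tau^{(i)})\le(1+o(1))\times\begin{cases}\min\{\log T,L\}/I,&i=1,\\ \nu_\Theta(c)\,L,&i=2,3,\end{cases}
\]
and in the second case $\nu_\Theta(c)<\infty$.

\noindent\textbf{(iii) Converse above the threshold.} Let $c>1/E_i$. If $i\in\{2,3\}$ and $c<\infty$, then $D_T(\tau)\ge(1-o(1))\,\nu_{\mc P}(c)L$. In the other cases, $D_{T'}(\tau)$ is at least $1-o(1)$ times the bound in (ii), for all but a vanishing fraction of the changepoints $T'\in[T,2T)$.
\end{theorem}

The upper bounds are proved in Appendix~\ref{app:upper}, and the lower bounds in Appendix~\ref{app:lower}. For the ARL constraint alone, we obtain the following.

\begin{corollary}\label{cor:arl}
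Let $\mc P$ be any class, let $0<I<\infty$, and let $\varepsilon>0$. With the universal CS, as $\alpha\to0$,
\[
\sup_{T\ge(1+\varepsilon)L/I}D_T(\tau^{(1)})=(1+o(1))\,\frac LI .
\]
For every detector with ARL at least $1/\alpha$, this supremum is at least $(1-o(1))L/I$.
\end{corollary}

By Proposition~\ref{prop:warmup}, no detector with ARL at least $1/\alpha$ has this guarantee for all pairs with $1-\varepsilon$ in place of $1+\varepsilon$, even for Gaussian means.

\begin{remark}[\texttt{The role of the model}]\label{rem:model}
The detector does not depend on $P_0$, $P_1$ or $T$. The thresholds, the exponents, and the entire answer for $i=1$ do not depend on $\mc P$ either. The model enters only through $\nu$, for $i\in\{2,3\}$ and finite $c$. There our bounds match if $\nu_\Theta=\nu_{\mc P}$. This holds for weakly closed classes, and also for convex classes and Gaussian means (Section~\ref{sec:inst}). We do not claim it for every class.
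\end{remark}

\begin{remark}[\texttt{A limit on e-detectors}]
For $c<1/E_3$, the lower bound for $i=3$ uses only the optional-horizon inequality, with horizons determined by the observations. It therefore applies to every e-detector for the filtration of the data, including those of \citet{saha}. For $1/E_2<c<1/E_3$, all such rules have delay polynomial in $1/\alpha$. In the same range, $\tau^{(2)}$ has delay $O(L)$ and still satisfies $\PP_R(\tau^{(2)}\le n)\le\alpha n$.
\end{remark}

\section{Instantiations of \mbcs}\label{sec:inst}

\subsection{Gaussian Change of Mean Detection}

Let $\mc P=\{N(\vartheta,1):\vartheta\in\mathbb R\}$ and $\bar{\mc X}=[-\infty,\infty]$. The closure adds only the point masses at $\pm\infty$, so $\nu_\Theta=\nu_{\mc P}$. For a change of size $\Delta$, we have $I=\Delta^2/2$ and $\psi(r)=r(1-r)I$. The infimum in the definition of $\nu$ equals $Icx/(c+x)$. With $z=cI$, Theorem~\ref{thm:sharp} reads as follows.

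\begin{center}
\begin{tabular}{cccc}
\toprule
Class&Threshold for $T$&Exponent of $1/\alpha$ below it&Delay above it\\
\midrule
$\mc T_1$&$L/I$&$1-z$&$\min\{\log T,L\}/I$\\[2pt]
$\mc T_2$&$2L/I$&$1-z/2$&$(1-1/z)^{-1}L/I$\\[2pt]
$\mc T_3$&$4L/I$&$1-\big((\sqrt z-1)^+\big)^2$&$(1-1/z)^{-1}L/I$\\
\bottomrule
\end{tabular}
\end{center}

Each strengthening of the false alarm requirement doubles the necessary length of the past.

\subsection{Distribution-Free Change Detection}

Let $\mc P$ be convex, for example the class of all distributions on $\mc X$. Put $\bar P=(cP_0+xP_1)/(c+x)\in\mc P$. For every $R$,
\[
c\,\kl{P_0}{R}+x\,\kl{P_1}{R}=c\,\kl{P_0}{\bar P}+x\,\kl{P_1}{\bar P}+(c+x)\,\kl{\bar P}{R}.
\]
So the infimum over $R$ is attained at $\bar P$, and $\nu_\Theta=\nu_{\mc P}$. For finite $c$ above the threshold, the optimal delay in $\mc T_2$ and $\mc T_3$ is therefore $(x+o(1))L$, where $x$ solves the weighted Jensen--Shannon equation
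\[
c\,\kl{P_0}{\bar P}+x\,\kl{P_1}{\bar P}=1.
\]

\subsection{Detecting Small Changes in Means, CDFs and Kernel Distances}

The CSs that \citet{sr23} use for sub-Gaussian means, for CDFs, and for the kernel-MMD distance all satisfy
\begin{equation}\label{eq:lil}
w(t,\vartheta,\delta)\le K_0\sqrt{\big(\log\log(et)+\log(e/\delta)\big)/t}
\end{equation}
for a constant $K_0$. For a change of size $\Delta$, they obtain delay bounds of order $(L+\log\log(1/\Delta))/\Delta^2$, either conditionally on $\mc E$ or with $\theta_0$ known. Theorem~\ref{thm:general} needs neither, and replaces $L$ by $\log(e+\Delta^2/\alpha)$.

\begin{corollary}\label{cor:small}
Assume \eqref{eq:lil}, and let $\Delta=d(\theta_0,\theta_1)\in(0,1]$ and $i\in\{1,2\}$. There is a constant $K$, depending only on $K_0$, such that
\[
\sup_{T\ge u}D_T(\tau^{(i)})\le20u,\qquad\text{where}\quad u=\Big\lceil K\,\frac{\log(e+\Delta^2/\alpha)+\log\log(e/\Delta)}{\Delta^2}\Big\rceil .
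\]
\end{corollary}

\section{Conclusion}

We gave a multiscale reduction from SCD to confidence sequences, and used it to determine how the optimal expected delay depends on the changepoint. The necessary length of the past is $\log(1/\alpha)$ divided by the Kullback--Leibler divergence, the R\'enyi divergence of order $1/2$, or the Chernoff information, according to the false alarm requirement.

Three questions remain. \textbf{(i)} Theorem~\ref{thm:sharp} is a first-order statement for a fixed pair of distributions, and does not give the width of the transitions. \textbf{(ii)} The constant for $i\in\{2,3\}$ is open when $\nu_{\mc P}<\nu_\Theta$. \textbf{(iii)} The universal CS is not designed for computation, and we have run no experiments. A practical distribution-free version with the same guarantees would be useful.

\appendix

\section{Proof of Proposition~\ref{prop:warmup}}\label{app:warmup}

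With $P_0=P_\pm$, the law $\PP_T$ has density $\exp(\lambda_\pm\sum_{t\le T}g(X_t)-TI)$ with respect to $\PP_{P_1}$. Whatever the sign of the sum, one of these two densities is at least $e^{-TI}$. So the two values of $\EE_T[\tau]$ add up to at least $e^{-TI}\EE_{P_1}[\tau]\ge e^{-TI}/\alpha$. The claim follows from $D_T(\tau)\ge\EE_T[\tau]-T$. \qed

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Call $V\in[0,1]$ super-uniform if $\PP(V\le x)\le x$ for all $x\in(0,1)$. If $V,V'$ are independent and super-uniform, comparison with two uniform variables gives
\[
\PP(VV'\le x)\le\varphi(x)\coloneqq x\big(1+\log(1/x)\big).
\]
The function $\Gamma$ is increasing on $(0,1]$. Writing $v=\log(e^2/y)\ge2$, we have
\begin{equation}\label{eq:gamma}
\Gamma(y)\le\frac y{12},\qquad\varphi(\Gamma(y))=y\,\frac{v-1+\log(6v)}{6v}\le\frac y3 .
\end{equation}

Let $Y_n$ be the sum of $y_W$ over the windows that end by time $n$. At most $j$ windows of scale $j$ end at a given multiple $n'$ of $b_j$. Since $a_t$ is nonincreasing, their total weight is at most $\frac1{j(j+1)}\sum_{n'-b_j<t\le n'}a_t$. The sum of $a_t$ over any $k$ distinct times is at most $\beta+\alpha k/4$, because $\sum_{t\ge1}1/((t+3)\log^2(t+3))\le1/\log3<1$. As $\sum_j\frac1{j(j+1)}=1$, we obtain
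\begin{equation}\label{eq:budget}
Y_n\le\beta+\alpha n/4,\qquad\text{and}\qquad Y_n-Y_s\le1\ \text{ for every window }(j,s,n).
\end{equation}
For the second bound, note that at each scale $j'$ the times involved lie in $(s-b_{j'},n]$, an interval of length at most $2/\alpha$. In particular, $y_W\le1$.

\medskip
\noindent\textbf{Proof of the run-length bound.}
Work under $\PP_R$, and evaluate all $p$-values at $\theta(R)$. Let $A_W=\{\widetilde p_sq_W\le\Gamma(y_W)\}$. Let $\tau^\circ$ be the first time $n$ such that $A_W$ occurs for some window ending at $n$. Then $\td\ge\tau^\circ$. With $S_n=\PP_R(\tau^\circ>n)$, we prove by induction that
\begin{equation}\label{eq:induction}
S_n\ge e^{-(Y_n-Y_{n-1})}S_{n-1}.
\end{equation}
Assume this at all times before $n$. Then for $s<n$,
\[
S_s\ge e^{-Y_s}\ge e^{-\beta-\alpha s/4},\qquad S_s\le e^{Y_{n-1}-Y_s}S_{n-1}.
\]
By the first bound, for $0<x<1$,
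\[
\PP_R(\widetilde p_s\le x\mid\tau^\circ>s)\le\PP_R\big(p_s\le xe^{-\beta-\alpha s/4}\big)/S_s\le x .
\]
For $W=(j,s,n)$, the variable $q_W$ is super-uniform and independent of $\mc F_s$. So \eqref{eq:gamma} gives $\PP_R(A_W\mid\tau^\circ>s)\le y_W/3$. Put $z=Y_n-Y_{n-1}$. Summing over the windows that end at $n$, and using \eqref{eq:budget},
\[
S_{n-1}-S_n\le\sum_WS_s\,\frac{y_W}3\le S_{n-1}\sum_Wy_W\,\frac{e^{Y_n-Y_s-z}}3\le S_{n-1}\,ze^{-z}\le S_{n-1}(1-e^{-z}).
\]
This proves \eqref{eq:induction}, and hence
\begin{equation}\label{eq:survival}
\PP_R(\td>n)\ge e^{-\beta-\alpha n/4}.
\end{equation}
The clock is independent of $\td$, so $\PP_R(\tau^{(i)}>n)\ge e^{-\beta-\alpha n/2}$. Thus $\tau^{(1)}\in\mc T_1$ and $\tau^{(2)},\tau^{(3)}\in\mc T_2$.

\medskip
\noindent\textbf{Proof of the optional-horizon inequality.}
Let $i=3$, so that $a_n=\alpha/4$, and let $\sigma\ge1$ be a bounded stopping time. If $\td\le\sigma$, then for some window $W=(j,s,n)$ one of the events
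\[
\{\sigma>s,\ q_W\le\Gamma(y_W)\},\qquad\{p_sq_W\le\Gamma(y_W)/s^4\}
\]
occurs. The first has probability at most $y_W\PP_R(\sigma>s)$. The second has probability at most
\[
\varphi\big(\Gamma(y_W)/s^4\big)\le\varphi(\Gamma(y_W))\,\frac{1+4\log s}{s^4}\le\frac{y_W}{s^2}.
\]
At scale $j$, there are $j$ windows for each start $s=kb_j$ with $k\ge1$. Hence
\[
\PP_R(\td\le\sigma)\le\frac\alpha4\sum_j\frac1{j(j+1)}\sum_{k\ge1}\Big(b_j\PP_R(\sigma>kb_j)+\frac1{k^2b_j}\Big)\le\frac\alpha4\big(\EE_R[\sigma]+2\big).
\]
Also $\PP_R(\tc\le\sigma)\le\sum_{n\ge1}\PP_R(\sigma\ge n)\,\alpha/4=\alpha\EE_R[\sigma]/4$, since $U_n$ is independent of $\{\sigma\ge n\}$. As $\EE_R[\sigma]\ge1$, the two bounds add up to at most $\alpha\EE_R[\sigma]$.

\medskip
\noindent\textbf{Proof of the delay bound.}
By independence of the clock,
\begin{equation}\label{eq:delay}
D_T(\tau^{(i)})=\sum_{k\ge0}e^{-\alpha k/4}\,\PP_T(\td>T+k\mid\td>T),\qquad\sum_{k\ge0}e^{-\alpha k/4}\le\frac5\alpha .
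\end{equation}
This gives the first claim of (ii). The next lemma is also used in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:window}
Let $1\le u\le1/(4\alpha)$ and $\bar u=u+2b_{j_u}-2$. Then $j_u\le1+\log_2u$ and $\bar u\le\min\{3u,(1+8/j_u)u\}$. There is a deterministic block of $u$ post-change observations, with backward $p$-value $q^{(u)}$, such that on the event $\{\td>T+\bar u\}$ some $\vartheta\in\Theta$ satisfies
\begin{equation}\label{eq:witness}
\min\{1,G(u)p_T(\vartheta)\}\ q^{(u)}(\vartheta)>\eta(u).
\end{equation}
\end{lemma}

\begin{proof}
Write $j=j_u$. If $j\ge2$, then $(j-1)b_{j-1}<u$. This gives $b_j\le u$ and $jb_j\le4u\le1/\alpha$, and both also hold if $j=1$. The bounds on $j_u$ and $\bar u$ follow.

Take $s=b_j\lceil T/b_j\rceil$ and $n=s+b_j\lceil u/b_j\rceil$. Then $W=(j,s,n)$ is a window with $T\le s<T+u$ and $s+u\le n\le T+\bar u$. Since $b_j\ge u/j$, we have $\Gamma(y_W)\ge\eta(u)$. Since $p_s\le p_T$ and $e^{\beta+\alpha u/4}\le2$, we have $\widetilde p_s\le\min\{1,G(u)p_T\}$. Finally, $q_W\le q^{(u)}\coloneqq p(\,\cdot\,;X_n,\dots,X_{n-u+1})$. On $\{\td>T+\bar u\}$ the rule \eqref{eq:rule} fails for $W$, which gives \eqref{eq:witness}.
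\end{proof}

Define
\[
\pi(u)\coloneqq\PP_T(\td>T+\bar u\mid\td>T).
\]
Suppose that $\delta\le\eta(u)$ satisfies \eqref{eq:width}. Any $\vartheta$ as in \eqref{eq:witness} lies in both $C_T(\delta/G(u))$ and $\{q^{(u)}>\delta\}$. By \eqref{eq:width} and the triangle inequality, either the first set misses $\theta_0$ or the second misses $\theta_1$.

The event $\{\td>T\}$ depends only on the pre-change data. Conditionally on it, the first miss has probability at most $e^{\beta+\alpha T/4}\delta/G(u)\le\delta$, by \eqref{eq:survival}. The second has probability at most $\delta$, by independence. So $\pi(u)\le2\delta$, and \eqref{eq:delay} gives $D_T(\tau^{(i)})\le\bar u+10\delta/\alpha$. The last claim follows because $10\delta_u/\alpha\le u/j_u$, by \eqref{eq:gamma}. \qed

\section{Proof of the upper bounds in Theorem~\ref{thm:sharp}}\label{app:upper}

If $c=0$, then $\rho_i(c)=1$ and the bound $D_T\le5/\alpha$ suffices. So assume $c>0$, and hence $T\to\infty$. Inequalities below hold for all small enough $\alpha$. The positive constants $K$ and $\xi$ may change from line to line. They do not depend on $\alpha$, $T$ or $u$.

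\medskip
\noindent\textbf{Step 1: the levels.}
Let $\Lambda=\min\{\log T,L\}$ if $i=1$, and $\Lambda=L$ otherwise. Let $u_*=\lfloor1/(4\alpha)\rfloor$ if $i=2$, and $u_*=\min\{T^2,\lfloor1/(4\alpha)\rfloor\}$ otherwise. Then $u_*/L\to\infty$. Uniformly over $u\le u_*$, we have
\begin{equation}\label{eq:levels}
\frac1{\eta(u)}\le\frac{KL^5}{\alpha u},\qquad\frac1{\eta(u)}\le e^{(1+o(1))\Lambda},\qquad G(u)=e^{o(T)},\qquad\frac1{\PP_T(\td>T)}=e^{o(T)}.
\end{equation}
The first bound follows from $a_n\ge\alpha/4$ and $j_u\le KL$. It implies the second when $\Lambda=L$. For $i=1$ we also use $u/(T+3u+3)\ge1/(7T)$ and $u\le T^2$. These show that the argument of $\Gamma$ in $\eta(u)$ is at least $1/(KT\log^6T)$, which gives the second bound when $\Lambda=\log T$. The third bound holds because $\kappa=0$ or $u\le T^2$. The fourth follows from \eqref{eq:survival}.

\medskip
\noindent\textbf{Step 2: the universal CS.}
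Let $J_m(Q,R)=\max_{\ell\le m}(Qh_\ell-\log Re^{h_\ell})\ge0$. This is continuous in $R$. The Donsker--Varadhan formula \citep[Lemma~1.4.3]{de} states that $\kl QR=\sup_{h\in C(\bar{\mc X})}(Qh-\log Re^h)$. Hence $J_m(Q,R)\uparrow\kl QR$ as $m\to\infty$.

Fix $m$ and $\zeta>0$, and take $t$ i.i.d.\ observations from $Q$. By Hoeffding's inequality, the empirical means of $h_1,\dots,h_m$ are all within $\zeta$ of their expectations, except with probability $Ke^{-\xi t}$. In that case,
\begin{equation}\label{eq:typical}
p_t(R)\le2^m\exp\{-t(J_m(Q,R)-\zeta)\}\qquad\text{for all }R\in\Theta .
\end{equation}

\medskip
\noindent\textbf{Step 3: a typical past.}
In this step, assume $c>1/E_i$. Let $c_*=\lim T/\Lambda$, which is $\infty$ for $i=1$ and $c$ otherwise. Note that $c_*\kl{P_0}{P_1}>1$. If $c_*<\infty$, the open sets $\{R:c_*\kl{P_0}R+x\,\kl{P_1}R>1\}$ therefore increase to $\Theta$ as $x\to\infty$. By compactness, $\nu_\Theta(c_*)<\infty$.

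Fix $x>\nu_\Theta(c_*)$ and put $u_1=\lceil x\Lambda\rceil$. We claim that $\pi(u_1)\to0$. With the convention $\infty\cdot0=0$, we have
\[
c_*\kl{P_0}R+x\,\kl{P_1}R>1\qquad\text{for all }R\in\Theta.
\]
For $c_*<\infty$, this follows from the definition of $\nu_\Theta$ if $R\ne P_1$, and was just noted for $R=P_1$. For $c_*=\infty$, only $R=P_0$ needs checking, and there $xI>1$.

The continuous functions $c'J_m(P_0,\cdot)+xJ_m(P_1,\cdot)$ increase to the left side as $m\to\infty$ and $c'\uparrow c_*$. By compactness, there are $m$, $c'\in(0,c_*)$ and $\gamma>0$ with
\[
c'J_m(P_0,R)+xJ_m(P_1,R)\ge1+2\gamma\qquad\text{for all }R\in\Theta .
\]
Take $\zeta=\gamma/(2c'+2x)$. Apply \eqref{eq:typical} to the $T$ pre-change observations and to the block of Lemma~\ref{lem:window}. Conditionally on $\{\td>T\}$, both instances hold except with probability $Ke^{-\xi T+o(T)}+Ke^{-\xi u_1}\to0$. When they hold, \eqref{eq:levels} gives, for all $R$,
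\[
\min\{1,G(u_1)p_T(R)\}\le e^{-T(J_m(P_0,R)-2\zeta)^+},\qquad q^{(u_1)}(R)\le e^{-u_1(J_m(P_1,R)-2\zeta)^+}.
\]
Since $T\ge c'\Lambda$ and $u_1\ge x\Lambda$, the product is at most $e^{-(1+\gamma)\Lambda}<\eta(u_1)$. So no $R$ satisfies \eqref{eq:witness}, which proves the claim.

\medskip
\noindent\textbf{Step 4: a misleading past.}
Now let $c>0$ be arbitrary. Fix $r\in(0,1)$ and $\varepsilon>0$, and put $\lambda=r/(1-r)$. We show that there is an integer $u_2=O(\Lambda)$ such that
\begin{equation}\label{eq:tail}
\pi(u)\le Ke^{-\xi u}+\eta(u)^{-\lambda}\exp\Big\{-T\Big(\frac{\psi(r)}{1-r}-3\varepsilon\Big)\Big\}\qquad\text{for }u_2\le u\le u_* .
\end{equation}

First, some $h=h_\ell$ satisfies
\begin{equation}\label{eq:dual}
-\log P_0e^{-\lambda h}-\lambda\log P_1e^h\ge\frac{\psi(r)}{1-r}-\varepsilon .
\end{equation}
Indeed, for the extended-valued function $(1-r)\log(f_0/f_1)$, both integrals equal $e^{-\psi(r)}$, and the left side equals $\psi(r)/(1-r)$. Truncating this function at a high level changes the integrals arbitrarily little, by dominated convergence. The truncation can be approximated in $L^1(P_0+P_1)$ by continuous functions with the same bound. These can in turn be approximated uniformly by the $h_\ell$.

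The set $V=\{R\in\Theta:\lambda\log Re^h<\lambda\log P_1e^h+\varepsilon\}$ is an open neighborhood of $P_1$. On its compact complement, $\kl{P_1}{\cdot}$ is positive. So there are $m$ and $\zeta>0$ with $J_m(P_1,\cdot)\ge3\zeta$ on $\Theta\setminus V$. Let $u_2=\lceil\Lambda/\zeta\rceil$ and $u_2\le u\le u_*$. By \eqref{eq:typical}, except with probability $Ke^{-\xi u}$,
\[
q^{(u)}(R)\le2^me^{-2\Lambda}<\eta(u)\qquad\text{for all }R\in\Theta\setminus V .
\]
This event is independent of $\{\td>T\}$. On it, any $R$ satisfying \eqref{eq:witness} lies in $V$ and has $M_T(R)<G(u)/\eta(u)$. Keeping only the $\ell$th term of $M_T(R)$, we get
\[
\lambda\sum_{t\le T}h(X_t)<T\big(\lambda\log P_1e^h+\varepsilon\big)+\lambda\log\frac{2^\ell G(u)}{\eta(u)} .
\]
Apply Markov's inequality to $\exp\{-\lambda\sum_{t\le T}h(X_t)\}$, and use \eqref{eq:dual}. The last event has probability at most
\[
\big(2^\ell G(u)/\eta(u)\big)^\lambda\exp\Big\{-T\Big(\frac{\psi(r)}{1-r}-2\varepsilon\Big)\Big\}.
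\]
Dividing by $\PP_T(\td>T)$ and using \eqref{eq:levels} proves \eqref{eq:tail}.

\medskip
\noindent\textbf{Step 5: summing the tail.}
The conditional probabilities in \eqref{eq:delay} are nonincreasing in $k$, and $\bar u\le3u$. So the terms with $k\ge3u_2$ contribute at most
\[
\Sigma\coloneqq3\sum_{u=u_2}^{u_*}\pi(u)+\frac5\alpha\,\pi(u_*).
\]
The first term of \eqref{eq:tail} contributes $O(1)$ to $\Sigma$, because $u_*/L\to\infty$. We bound the contribution of the second term using \eqref{eq:levels} and $u_*\le1/\alpha$.
\begin{itemize}
\item For $i=1$, we have $\eta(u)^{-\lambda}=e^{o(T)}$. Also, $\psi(r)/(1-r)\to I$ as $r\uparrow1$ \citep[Theorem~5]{veh}. For $r$ close to $1$, the contribution is at most $\exp\{L-T(E_1-5\varepsilon)\}$.
\item For $i=2$, take $r=1/2$, so that $\lambda=1$. The first bound in \eqref{eq:levels} and a harmonic sum give at most $KL^6\exp\{L-T(E_2-3\varepsilon)\}$.
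\item For $i=3$, we have $\eta(u)^{-\lambda}\le e^{(\lambda+o(1))L}$ and $1+\lambda=1/(1-r)$. For any fixed $r$, the contribution is at most $\exp\{(L-T\psi(r))/(1-r)+3\varepsilon T+o(L)\}$.
\end{itemize}

If $c\le1/E_i$, use $D_T(\tau^{(i)})\le3u_2+\Sigma$. Letting $\varepsilon\downarrow0$, and taking the infimum over $r$ when $i=3$, gives $\limsup L^{-1}\log D_T(\tau^{(i)})\le\rho_i(c)$.

If $c>1/E_i$, including $c=\infty$, we can choose $r$ and $\varepsilon$ so that $\Sigma=O(1)$. By \eqref{eq:delay}, Lemma~\ref{lem:window} and Step~3,
\[
D_T(\tau^{(i)})\le\bar u_1+3u_2\,\pi(u_1)+\Sigma=(x+o(1))\Lambda .
\]
Letting $x\downarrow\nu_\Theta(c_*)$ proves (ii). \qed

\section{Proof of the lower bounds in Theorem~\ref{thm:sharp}}\label{app:lower}

If $\mu\ll\mu'$ on a $\sigma$-algebra containing the event $A$, then
\begin{equation}\label{eq:com}
\mu(A)\le e^v\mu'(A)+\mu\Big(\log\frac{d\mu}{d\mu'}>v\Big).
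\end{equation}
In each use below, the log-likelihood ratio is a sum of one or two blocks of i.i.d.\ integrable terms. We choose $v$ so that the last term tends to zero by the law of large numbers.

\medskip
\noindent\textbf{Proof of part (i).}
If $c=1/E_i$, then $\rho_i(c)=0$, and $D_T(\tau)\ge1$ suffices. So assume $c<1/E_i$. For a distribution $Q$, let $\mu_Q$ be the law under which the first $T$ observations come from $Q$ and the rest from $P_1$. Suppose that $\kl Q{P_0}<\infty$, that $N=N_\alpha\ge2T$, and that $\liminf\mu_Q(\tau>N)>0$. Apply \eqref{eq:com} to $\mu_Q$ and $\PP_T$ with $v=(c\,\kl Q{P_0}+\varepsilon)L$, for arbitrary $\varepsilon>0$. This gives
\begin{equation}\label{eq:poly}
D_T(\tau)\ge\frac N2\,\PP_T(\tau>N)\ge N\alpha^{c\,\kl Q{P_0}+o(1)} .
\end{equation}

Let $Q_r$ have density $e^{\psi(r)}f_1^rf_0^{1-r}$, for $0<r<1$. These distributions form an exponential family on an open interval. So their divergences to $P_0$ and $P_1$ are finite and continuous in $r$. Direct substitution gives
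\begin{equation}\label{eq:tilt}
r\,\kl{Q_r}{P_1}+(1-r)\,\kl{Q_r}{P_0}=\psi(r).
\end{equation}

\emph{The class $\mc T_1$.} Take $Q=P_1$ and $N=\lfloor1/\alpha\rfloor$. Then $\mu_Q(\tau>N)\ge1/4$, and \eqref{eq:poly} gives the exponent $\rho_1(c)$.

\emph{The class $\mc T_2$.} Take $Q=Q_{1/2}$ and put $\omega=c\,\kl Q{P_1}$. By \eqref{eq:tilt}, $\kl Q{P_0}+\kl Q{P_1}=E_2$, so $\omega<1$. Let $N=\lfloor\alpha^{-1+\omega+2\varepsilon}\rfloor$, where $0<2\varepsilon<1-\omega$. Since $\PP_{P_1}(\tau\le N)\le\alpha N$, inequality \eqref{eq:com} gives
\[
\mu_Q(\tau\le N)\le\alpha^{-\omega-\varepsilon}\,\alpha N+o(1)\to0 .
\]
Now \eqref{eq:poly} gives the exponent $\rho_2(c)-2\varepsilon$, and $\varepsilon$ is arbitrary.

\emph{The class $\mc T_3$.} Take any $Q=Q_r$ with $\omega=c\,\kl Q{P_1}<1$, and let $N=\lfloor1/(2\alpha)\rfloor$. For an event $A\in\sigma(X_1,\dots,X_T)$, use the horizon that equals $N$ on $A$ and $T$ elsewhere. This yields
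\begin{equation}\label{eq:horizon}
\PP_{P_1}(A\cap\{\tau\le N\})\le\alpha\big(T+N\,\PP_{P_1}(A)\big).
\end{equation}
Let $Z=d\mu_Q/d\PP_{P_1}$ and $z=\alpha^{-\omega-\varepsilon}$, where $0<\varepsilon<1-\omega$. Apply \eqref{eq:horizon} to $A=\{y<Z\le z\}$, and integrate over $y\in(0,z)$:
\[
\mu_Q(Z\le z,\ \tau\le N)\le\alpha(Tz+N)\le\tfrac12+o(1).
\]
Since $\mu_Q(Z>z)\to0$, inequality \eqref{eq:poly} applies. By \eqref{eq:tilt}, the exponent it gives is
\begin{equation}\label{eq:exponent}
1-c\,\kl{Q_r}{P_0}=\frac{1-c\,\psi(r)}{1-r}-\frac r{1-r}\big(1-c\,\kl{Q_r}{P_1}\big).
\end{equation}
We have $\kl{Q_r}{P_1}\le\psi(r)/r\le(1-r)I/r$. So there is a maximal interval $(r_0,1)$, with $0\le r_0<1$, on which $c\,\kl{Q_r}{P_1}<1$. Either $r_0=0$, or $c\,\kl{Q_{r_0}}{P_1}=1$ by continuity. In both cases, the last term of \eqref{eq:exponent} vanishes as $r\downarrow r_0$. The first term on the right is always at least $\rho_3(c)$, which proves the claim.

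These bounds apply to $\tau^{(i)}$, by Theorem~\ref{thm:general}(i). With Appendix~\ref{app:upper}, they give the equality in part (i).

\medskip
\noindent\textbf{Proof of part (iii), for $i\in\{2,3\}$ and $c<\infty$.}
Let $0<x<\nu_{\mc P}(c)$. Choose $R\in\mc P$ and $\varepsilon>0$ with $c\,\kl{P_0}R+x\,\kl{P_1}R\le1-2\varepsilon$. Put $N=T+\lfloor xL\rfloor=O(L)$. Applying \eqref{eq:com} on $\mc F_N$,
\[
\PP_T(\tau\le N)\le\alpha^{-1+\varepsilon}\,\PP_R(\tau\le N)+o(1)\le\alpha^\varepsilon N+o(1)\to0 .
\]
Hence $D_T(\tau)\ge(x-o(1))L$. Let $x\uparrow\nu_{\mc P}(c)$.

\medskip
\noindent\textbf{Proof of part (iii), in the other cases.}
Let $\Lambda$ be as in Appendix~\ref{app:upper}. Fix $\varepsilon\in(0,1/3)$ and put $k=\lfloor(1-3\varepsilon)\Lambda/I\rfloor$. Then $k\le T$ for small $\alpha$.

Conditionally on $\{\tau>T'\}$, the laws $\PP_{T'}$ and $\PP_{P_0}$ on $\mc F_{T'+k}$ differ only in the last $k$ observations. These are i.i.d.\ and independent of $\mc F_{T'}$. So \eqref{eq:com} gives, uniformly in $T'$,
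\begin{equation}\label{eq:local}
\PP_{T'}(\tau\le T'+k\mid\tau>T')\le e^{(1-2\varepsilon)\Lambda}F(T')+o(1),\qquad F(T')\coloneqq\PP_{P_0}(\tau\le T'+k\mid\tau>T').
\end{equation}
Let $H_n=-\log\PP_{P_0}(\tau>n)$. Then $F(T')\le H_{T'+k}-H_{T'}$, and so
\[
\frac1T\sum_{T\le T'<2T}F(T')\le\frac{kH_{3T}}T\le3ke^{-\Lambda}.
\]
The last step uses $H_{3T}\le\log2+3\alpha T/2$ for $i=1$, and $H_{3T}\le3\alpha T/2$ otherwise. By Markov's inequality, $F(T')\le e^{-(1-\varepsilon)\Lambda}$ for all but a fraction $3ke^{-\varepsilon\Lambda}\to0$ of these $T'$. For such $T'$, inequality \eqref{eq:local} gives $D_{T'}(\tau)\ge(1-o(1))k$. Letting $\varepsilon$ tend to zero slowly completes the proof. \qed

\section{Deferred proofs of the corollaries}

\noindent\textbf{Proof of Corollary~\ref{cor:arl}.}
Every sequence of changepoints $T_\alpha\ge(1+\varepsilon)L/I$ has a subsequence along which $T_\alpha/L$ tends to some $c\in(1/I,\infty]$. So Theorem~\ref{thm:sharp}(ii) gives the upper bound on the supremum.

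For the lower bound, let $\EE_{P_0}[\tau]\ge1/\alpha$ and $\varepsilon'\in(0,1/3)$. Put $T_0=\lceil(1+\varepsilon)L/I\rceil$ and $k=\lfloor(1-3\varepsilon')L/I\rfloor$. Some $T'\in\{T_0,T_0+k,T_0+2k,\dots\}$ has $\PP_{P_0}(\tau>T')>0$ and $F(T')\le3\alpha k$. Otherwise $\PP_{P_0}(\tau>T_0+mk)\le(1-3\alpha k)^m$ for all $m\ge0$, and so $\EE_{P_0}[\tau]\le T_0+1/(3\alpha)<1/\alpha$ for small $\alpha$. Inequality \eqref{eq:local} holds for any detector. With $\Lambda=L$ and $\varepsilon'$ in place of $\varepsilon$, it gives $D_{T'}(\tau)\ge(1-o(1))k$. Let $\varepsilon'\downarrow0$. \qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor:small}.}
If $u>1/(4\alpha)$, then $D_T\le5/\alpha\le20u$. Otherwise, take $K\ge1$ and write $H=\log(e+\Delta^2/\alpha)+\log\log(e/\Delta)\ge1$. Since $u\ge1/\Delta^2$ and $j_u\le1+\log_2u$,
\[
\log(e/\delta_u)+\log\log(eu)=O\Big(1+\log\frac1{\alpha u}+\log\log(eu)\Big)=O(H+\log K),
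\]
with absolute constants. The function $(1+\log\log(et))/t$ is nonincreasing for $t\ge1$. For $T\ge u$, we also have $T^{-1}\log G(u)\le(\log2)/u+\alpha/4\le1/u$. By \eqref{eq:lil}, both widths in \eqref{eq:width}, with $\delta=\delta_u$, are therefore
\[
O\Big(K_0\sqrt{(H+\log K)/u}\Big)=O\Big(K_0\Delta\sqrt{(1+\log K)/K}\Big).
\]
For $K$ large enough, each is less than $\Delta/2$. Theorem~\ref{thm:general}(ii) then gives $D_T\le10u$. \qed

\end{document}
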